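\documentclass[10pt]{amsart}

\usepackage{latexsym, amsmath, amssymb}

\newcommand{\newsection}[1]
{\subsection{#1}\setcounter{theorem}{0}\setcounter{equation}{0}
\par\noindent}
\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\thesubsection.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\bdy}{{\partial\K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Lifespan of quasilinear wave equations]
{A short proof of the lifespan bound for 3-dimensional quasilinear
wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helms and Metcalfe proved that quasilinear wave equations in three
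dimensional exterior domains, with data of size $\e$, have solutions
up to time $c/\e^2$.  Their quadratic terms may contain the
undifferentiated solution, and their obstacle may trap rays as long as
local energy decays.  We give a short proof of this theorem which uses
neither the rotations nor the scaling vector field.  Three linear
problems provide an approximate solution whose error has size $\e^3$,
and an error this small can be controlled up to time $c/\e^2$ by the
ordinary energy inequality.
\end{abstract}

\maketitle

\newsection{Introduction}
The purpose of this article is to give an elementary proof of the
theorem of Helms and Metcalfe \cite{HM} on the lifespan of small
solutions to quasilinear Dirichlet-wave equations outside of an
obstacle in $\R^3$.  The theorem says that data of size $\e$ launch a
solution which lasts for a time $c/\e^2$, even if the quadratic terms
involve $u$ itself and even if the obstacle has some trapped rays.  In
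the proof given here, decay is established only for linear equations
with known forcing terms.  The nonlinear argument involves a single
unweighted energy.

We begin by describing the problem.  Fix a bounded, possibly
disconnected, obstacle $\K\subset\R^3$ with smooth boundary,
normalized so that $0\in\K\subset\{|x|<1\}$.  Put
$\Omega=\R^3\backslash\overline{\K}$ and
$\Omega_\rho=\Omega\cap\{|x|<\rho\}$.  With
$\Box=\partial_t^2-\Delta$ and $u'=(\partial_tu,\nabla_xu)$, we
consider
\begin{equation}\label{main}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in\R_+\times\Omega,\\
u(t,\cd)|_{\bdy}=0,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
The nonlinearity, which we abbreviate as $Q[u]$, has the form
\[Q[u]=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u.\]
Greek indices are summed from $0$ to $3$, and $\partial_0=\partial_t$.
The functions $A$ and $B^{\alpha\beta}=B^{\beta\alpha}$ are smooth,
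and $A$, $dA$, and $B^{\alpha\beta}$ vanish at the origin.  Terms of
higher order are kept throughout.

For small smooth data, the equation determines each
$\partial_t^ju(0,\cd)$ from $f$ and $g$.  The data satisfy the
compatibility conditions to infinite order if all of these functions
vanish on $\bdy$.  See \cite[\S 9]{KSS2}.

The geometry enters through one hypothesis.  We suppose that there are
a constant $C$ and an integer $D\ge0$ so that
\begin{equation}\label{decay}
\|\phi'(t,\cd)\|_{L^2(\Omega_{10})}\le C(1+t)^{-2}
\sum_{|\mu|\le D}\|\partial_x^\mu\phi'(0,\cd)\|_2,\quad t\ge0,
\end{equation}
for every smooth solution of $\Box\phi=0$, $\phi|_{\bdy}=0$ whose data
are supported in $\{|x|<10\}$.  The theorem of \cite{HM} assumes this
with $D=1$ and with $e^{-at}$ in place of $(1+t)^{-2}$, which is
stronger.  It is remarked there that a fast enough polynomial rate
with a finite loss would do.  Exponential decay with $D=0$ holds for
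star-shaped \cite{LMP} and nontrapping \cite{MRS} obstacles.  Trapping
forces a loss of derivatives \cite{Ralston}, and Ikawa
\cite{Ikawa1,Ikawa2} obtained exponential decay with such a loss
outside of certain unions of convex bodies.

We shall prove the following.

\begin{theorem}\label{thm1}
Let $\K$ satisfy \eqref{decay}, let $Q$ be as above, and fix $R\ge2$.
There are an integer $N$ and constants $c,\e_0>0$ with the following
property.  Suppose that $f,g\in C^\infty(\overline\Omega)$ vanish for
$|x|\ge R$, satisfy the compatibility conditions to infinite order,
and obey
\begin{equation}\label{data}
\sum_{|\mu|\le N}\|\partial_x^\mu f\|_2
+\sum_{|\mu|\le N-1}\|\partial_x^\mu g\|_2\le\e\le\e_0.
\end{equation}
Then \eqref{main} has a unique solution
$u\in C^\infty([0,T_\e]\times\overline\Omega)$, where $T_\e=c/\e^2$.
\end{theorem}

The constants $c$ and $\e_0$ depend on $R$.  This dependence is
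implicit in \cite{HM}, and it cannot be avoided.\footnote{Take
$Q=u^2$, $f=0$, and let $g$ be a bump of width $\rho$ which equals a
small multiple of $\e\rho^{-3/2}$ on a ball of radius $\rho$ away from
$\K$.  In the cone over this ball, $\partial_t^2u=u^2$.  The solution
of this ODE blows up at a time $O(\e^{-1/3}\rho^{1/2})$, which is less
than $\rho$ when $\rho$ is a large multiple of $\e^{-2/3}$.}

Without an obstacle, John \cite{John79} found that the lifespan for
$\Box u=u^2$ is of order $\e^{-2}$, and Lindblad \cite{Lindblad}
proved the lower bound for general $Q$.  Du and Zhou \cite{DZ} treated
star-shaped obstacles.  The proof of \cite{HM} is the only one known
to us which allows trapping.  It is an iteration in a norm with nine
families of terms, built from translations, rotations, and the scaling
vector field.  It draws on localized energy estimates, the
$\dot H^{-1}$ estimates of \cite{DZ}, an $L^1$-$L^\infty$ estimate
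from \cite{KSS3}, and the bounds of Metcalfe and Sogge \cite{MS3} for
the boundary terms that the scaling vector field creates.

None of these tools will be needed.  Our starting point is that a
function $w$ supported in $\{|x|\le t+R\}$ satisfies
\[\|w^2\|_2\le C(1+t)^{1/2}\|w'\|_2^2\]
by Sobolev's inequality.  Thus the energy inequality alone, with no
dispersion, controls a solution of $\Box w=w^2$ of size $\delta$ for a
time of order $\delta^{-2/3}$.  When $\delta=\e^3$, this is exactly
$\e^{-2}$.  So we only need to approximate $u$ to within $\e^3$ in the
energy norm, and the first three terms $v_1+v_2+v_3$ of its
perturbation expansion do this.  These terms solve linear equations
and can be bounded pointwise using the positivity of the free
fundamental solution.  As there are only three of them, the loss of
derivatives in \eqref{decay} affects nothing but the value of $N$.

The ingredients have classical origins.  Expanding in powers of $\e$
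and estimating the remainder by energy methods was John's approach
\cite{John76,John83} to the boundaryless problem with $Q$ independent
of $u$.  For $\Box u=u^2$, the role of the second term of the
expansion at times of order $\e^{-2}$ appears in Lindblad's work
\cite{Lindblad2}.  Approximate solutions of a different kind were
used, together with the rotations, by Katayama and Kubo \cite{KK2} for
semilinear equations outside of nontrapping obstacles.  Our linear
decay estimate combines John's pointwise method \cite{John79} with the
cutoff method of Shibata and Tsutsumi \cite{ST}.  It is a simple
version of the estimates by which Katayama and Kubo \cite{KK} avoided
the scaling vector field under the null condition, and we include its
proof.  Our contribution is the observation that a finite expansion
and an unweighted energy already reach the time $c/\e^2$.

Besides textbook linear theory, the only results that we quote are
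local existence and finite propagation speed, which are stated in
Proposition \ref{local}.  Section 2 contains the $L^2$ estimates, and
Section 3 contains the pointwise estimate for the linear equation.
Theorem \ref{thm1} is proved in Section 4.

\newsection{Energy estimates}
We first fix some notation.  We write
\[r=|x|,\qquad \tau=1+t,\qquad \sigma=1+|t-r|,\qquad
|\phi|_k=\sum_{|\mu|\le k}|\partial^\mu\phi|,\]
where $\partial=\partial_{t,x}$.  Smooth means smooth up to the
boundary, and $\|\cd\|_p$ is the $L^p(\Omega)$ norm at a fixed time.
The constant implicit in $\lesssim$ may depend on $\K$, $Q$, $R$, and
on fixed exponents and orders of differentiation.  It never depends on
$t$, $\e$, $c$, or the data.  All of our functions will vanish for
$r\ge t+R$.  Pointwise inequalities are therefore understood on
$\{r\le t+R\}$, where $r\lesssim\tau$ and $\sigma\lesssim\tau$.

A function which vanishes on $\bdy$ can be extended by zero to $\K$,
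so it satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\|\phi\|_{L^2(\Omega_\rho)}\lesssim
\|\nabla_x\phi\|_{L^2(\Omega_\rho)},\quad 2\le\rho\le3.
\end{equation}

The three lemmas of this section are standard and do not use
\eqref{decay}.  The first recovers all derivatives from time
derivatives.

\begin{lemma}\label{elliptic}
Let $w(t,x)$ be smooth and vanish on $\bdy$ and for $r\ge t+R$.  Then,
for $k\ge1$,
\[\bigl\||w'|_k\bigr\|_2\lesssim\sum_{j\le k}\|\partial_t^jw'\|_2
+\bigl\||\Box w|_{k-1}\bigr\|_2.\]
The same holds with $L^2(\Omega_2)$ on the left and $L^2(\Omega_3)$ on
the right.
\end{lemma}

\begin{proof}
Let $\phi=\partial_t^jw(t,\cd)$, which vanishes on $\bdy$.  Elliptic
regularity \cite[\S 6.3]{Evans} and \eqref{poincare} give
\begin{equation}\label{ell}
\|\nabla_x\phi\|_{H^{l+1}(\Omega_\rho)}\lesssim
\|\Delta\phi\|_{H^l(\Omega_{\rho'})}
+\|\nabla_x\phi\|_{L^2(\Omega_{\rho'})}
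\end{equation}
for fixed $2\le\rho<\rho'\le3$.  Choose $\chi\in C^\infty(\R^3)$ with
$\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$.  By Plancherel's
theorem,
\[\|\nabla_x^2(\chi\phi)\|_{H^l}\lesssim\|\Delta(\chi\phi)\|_{H^l}
\lesssim\|\Delta\phi\|_{H^l(\Omega)}+\|\phi\|_{H^{l+1}(\Omega_2)}.\]
Hence \eqref{ell} also holds with $\Omega$ on both sides.

Now substitute $\Delta\phi=\partial_t^{j+2}w-\partial_t^j\Box w$, with
$j+l\le k-1$.  Up to the right side of the lemma, this bounds the
terms of $|w'|_k$ in which $w$ carries $l+2$ spatial derivatives by
those in which it carries at most $l$.  Terms with at most one spatial
derivative already appear on the right.  Both claims follow by
induction on $l$, where for the second we use finitely many radii
between $2$ and $3$.
\end{proof}

The second lemma is the energy inequality for
$\Box_\gamma=\Box-\gamma^{\alpha\beta}(t,x)\partial_\alpha\partial_\beta$.

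\begin{lemma}\label{energy}
Let $\gamma^{\alpha\beta}=\gamma^{\beta\alpha}$ be smooth, with
$\sum|\gamma^{\alpha\beta}|\le1/2$.  If $w$ is as in Lemma
\ref{elliptic} and has vanishing Cauchy data, then
\[\|w'(t,\cd)\|_2\lesssim\int_0^t\Bigl(\|\Box_\gamma w(s,\cd)\|_2
+\|\gamma'(s,\cd)\|_\infty\|w'(s,\cd)\|_2\Bigr)\,ds.\]
\end{lemma}

\begin{proof}
The density
$e=|w'|^2-\gamma^{00}(\partial_tw)^2
+\sum_{i,j\ge1}\gamma^{ij}\partial_iw\,\partial_jw$
is comparable to $|w'|^2$, and
\[2\partial_tw\,\Box_\gamma w=\partial_te
-2\sum_{i\ge1}\partial_i\bigl[\partial_tw\,
(\partial_iw+\gamma^{i\beta}\partial_\beta w)\bigr]
+O(|\gamma'||w'|^2).\]
We integrate over $\Omega$.  There is no boundary term, as
$\partial_tw=0$ on $\bdy$.  Thus $E=\int_\Omega e\,dx$ satisfies
$\partial_tE\lesssim
E^{1/2}(\|\Box_\gamma w\|_2+\|\gamma'\|_\infty\|w'\|_2)$, which gives
the result.
\end{proof}

The third lemma handles factors which carry no derivative.

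\begin{lemma}\label{noD}
Let $\phi\in C^\infty(\overline\Omega)$ vanish on $\bdy$ and for
$r\ge t+R$.  Then
\begin{equation}\label{sob}
\|\phi\|_\infty\lesssim\|\nabla_x\phi\|_{H^1(\Omega)},\qquad
\|\phi\|_2\lesssim\tau\|\nabla_x\phi\|_2,\qquad
\|\phi^2\|_2\lesssim\tau^{1/2}\|\nabla_x\phi\|_2^2,
\end{equation}
and for any radial function $h$,
\begin{equation}\label{trace}
\|h\phi\|_2\le\Bigl(\int_0^{t+R}h(r)^2\,r\,dr\Bigr)^{1/2}
\|\nabla_x\phi\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\phi$ by zero, and recall that
$\|\phi\|_6\lesssim\|\nabla_x\phi\|_2$.  The first bound then follows
from the embeddings $W^{1,6}\subset L^\infty$ and $H^1\subset L^6$.
The next two follow from H\"older's inequality, since the support of
$\phi$ has volume $O(\tau^3)$.  Finally, for $|\omega|=1$, the
fundamental theorem of calculus and the Schwarz inequality give
\[|\phi(r\omega)|^2\le\frac1r\int_r^\infty
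|\nabla_x\phi(\lambda\omega)|^2\lambda^2\,d\lambda.\]
Multiplying by $h(r)^2r^2$ and integrating in $r$ and $\omega$ yields
\eqref{trace}.
\end{proof}

\newsection{Pointwise decay estimates}
Call a smooth function {\em admissible} if it vanishes for $t\le1/2$
and for $r\ge t+R$.  If $F$ is admissible on
$\R_+\times\overline\Omega$, then the problem $\Box\phi=F$,
$\phi|_{\bdy}=0$ has a unique admissible solution $\phi=SF$, and
supports propagate with speed at most one.  See, e.g.,
\cite[\S 24.1]{Hormander}.  We let $S_0$ denote the corresponding
solution operator on $\R_+\times\R^3$.  In this section, $(p,q)$ is
one of the three pairs
\begin{equation}\label{pq}
(2,1),\qquad (1,\tfrac45),\qquad (\tfrac45,\tfrac45).
\end{equation}

We start with the boundaryless equation, following \cite{John79}.

\begin{lemma}\label{free}
If $F$ is admissible on $\R_+\times\R^3$ and
\[|F|_k\le\tau^{-1-p}\sigma^{-6/5}+\tau^{-p}\,\mathbf 1_{\{r\le2\}},\]
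then $|S_0F|_k\lesssim\tau^{-q}\sigma^{q-p}$.
\end{lemma}

\begin{proof}
Let $\Phi(t,r)$ be the given majorant, set equal to zero for $r>t+R$.
The operator $S_0$ commutes with $\partial$ and has a positive kernel.
So the formula for radial solutions gives
\[|S_0F|_k\le\frac1{2r}\int_0^t\int_{|r-t+s|}^{r+t-s}
\lambda\,\Phi(s,\lambda)\,d\lambda\,ds.\]
Put $\xi=s+\lambda$ and $\zeta=s-\lambda$.  In the region of
integration, $|t-r|\le\xi\le t+r$.  On the support of $\Phi$, we have
$\lambda\lesssim1+s\approx1+\xi$, and hence
\[\lambda\,\Phi(s,\lambda)\lesssim(1+\xi)^{-p}
\Bigl[(1+|\zeta|)^{-6/5}+\mathbf 1_{\{0\le\xi-\zeta\le4\}}\Bigr].\]
The integral of the bracket over $\zeta\in\R$ is a finite constant.
Therefore,
\[|S_0F|_k\lesssim\frac1r\int_{|t-r|}^{t+r}(1+\xi)^{-p}\,d\xi.\]
If $r\le\tau/2$, the right side is at most $2\sigma^{-p}$, which
suffices as $\sigma\approx\tau$.  If $r\ge\tau/2$, we need the
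integral to be $O(\tau^{1-q}\sigma^{q-p})$.  This is clear for
$(p,q)=(2,1)$.  For $q=4/5$, it follows from
$(1+\xi)^{-p}\le\sigma^{q-p}(1+\xi)^{-q}$.
\end{proof}

The next lemma is the only place where \eqref{decay} is used.

\begin{lemma}\label{near}
If $G$ is admissible on $\R_+\times\overline\Omega$, vanishes for
$r\ge2$, and satisfies $|G|_{k+D+1}\le\tau^{-p}$, then
$|SG|_k\lesssim\tau^{-p}$ for $r\le2$.
\end{lemma}

\begin{proof}
Choose $\theta\in C_0^\infty((-1,1))$ with
$\sum_{n\in\mathbb Z}\theta(t-n)=1$.  Then $y=SG$ is the sum of the
functions $y_n=S(\theta(t-n)G)$, $n\ge0$, and $y_n$ vanishes for
$t\le n-1$.  We apply Lemma \ref{energy}, with $\gamma=0$, to the time
derivatives of $y_n$ and then apply Lemma \ref{elliptic}.  This gives
\[\bigl\||y_n'|_{k+D+1}\bigr\|_2\lesssim(1+n)^{-p}
\quad\text{for all }t.\]
For $t\ge n+1$, each $\partial_t^jy_n$ is a smooth solution of the
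homogeneous Dirichlet problem, and its data at $t=n+1$ are supported
in $\{r\le4\}$.  Using \eqref{decay} for these $t$ and the preceding
bound for $|t-n|\le1$, we obtain
\[\sum_{j\le k+1}\|\partial_t^jy'(t,\cd)\|_{L^2(\Omega_3)}\lesssim
\sum_{n\ge0}(1+|t-n|)^{-2}(1+n)^{-p}\lesssim\tau^{-p}.\]
For the last step, note that the summand is
$O(\tau^{-p}(1+|t-n|)^{-2})$ if $n\ge t/2$ and, since $p\le2$, is
$O(\tau^{-p}(1+n)^{-2})$ if $n<t/2$.  The local form of Lemma
\ref{elliptic} and \eqref{poincare} now show that
$\||y|_{k+2}\|_{L^2(\Omega_2)}\lesssim\tau^{-p}$.  Sobolev embedding
finishes the proof.
\end{proof}

Combining the two lemmas gives the decay estimate that we shall use.

\begin{proposition}\label{pointwise}
Assume \eqref{decay}, and let $(p,q)$ be as in \eqref{pq}.  If $F$ is
admissible on $\R_+\times\overline\Omega$ and
$|F|_{k+D+3}\le\tau^{-1-p}\sigma^{-6/5}$, then
\[|SF|_k\lesssim\tau^{-q}\sigma^{q-p}.\]
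\end{proposition}

\begin{proof}
Put $W=\tau^{-q}\sigma^{q-p}$, and note that $W\approx\tau^{-p}$ for
$r\le2$.  Let $\chi$ be the cutoff from the proof of Lemma
\ref{elliptic}, and let $z=S_0(\chi F)$.  By Lemma \ref{free},
$|z|_{k+D+3}\lesssim W$.  We have
\[SF=\chi z+y,\qquad y=SG,\qquad G=(1-\chi^2)F-[\Box,\chi]z.\]
Here $G$ vanishes for $r\ge2$, and $|G|_{k+D+2}\lesssim\tau^{-p}$.
Lemma \ref{near} gives $|y|_{k+1}\lesssim\tau^{-p}\approx W$ for
$r\le2$.  Consequently, Lemma \ref{free} applies to
\[\chi y=S_0\bigl(\chi G+[\Box,\chi]y\bigr)\]
and shows that $|y|_k\lesssim W$ for $r\ge2$ as well.
\end{proof}

\newsection{Proof of Theorem \ref{thm1}}
We shall use the standard local theory in the following form.  Part
(a), which is also the starting point of \cite{HM}, is from
\cite[\S 9]{KSS2}.  Part (b) is John's uniqueness theorem
\cite[Chapter I, \S 2]{Sogge}, applied in backward light cones that
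miss the obstacle.  Neither part involves \eqref{decay}.

\begin{proposition}\label{local}
{\rm (a)} There is an integer $N_0$ so that for each $n\ge N_0$ there
are constants $\delta_n,C_n>0$ with the following property.  Let $f,g$
be smooth, have bounded support, and satisfy the compatibility
conditions to infinite order.  If
$\delta=\|f\|_{H^n}+\|g\|_{H^{n-1}}\le\delta_n$, then \eqref{main} has
a smooth solution for $0\le t\le1$, and $\||u|_n\|_2\le C_n\delta$ for
these $t$.

{\rm (b)} If the data vanish for $r\ge R$, then any smooth solution of
\eqref{main} vanishes for $r\ge t+R$.
\end{proposition}

Uniqueness can be settled at once.  Let $u$ and $\tilde u$ be smooth
solutions on a compact time interval with the same data of bounded
support.  Suppose that $\gamma=B(u,u')$ is as small as Lemma
\ref{energy} requires, which will be true of every solution that we
construct.  Then $|\Box_\gamma(u-\tilde u)|\le C|u-\tilde u|_1$, with
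$C$ depending on the two solutions.  Lemma \ref{energy}, \eqref{sob},
and Gronwall's inequality give $u=\tilde u$.

For existence, we fix
\[m=\max(4,N_0-1),\qquad k=m+2,\qquad d=D+5,\qquad N=k+3d+1.\]
The constant $c\le1/2$ will be chosen later.  We take $\e$ small, and
in particular $\e^2\le c$, so that
\begin{equation}\label{time}
\e^2\tau\le2c\le1\quad\text{for }0\le t\le T_\e.
\end{equation}

\medskip
\noindent{\bf\em The approximate solution:}
Since $Q$ vanishes to second order, we have
\begin{equation}\label{bilinear}
|Q[\phi]|_l\lesssim|\phi|_{l+2}^2,\qquad
\bigl|Q[\phi+\psi]-Q[\phi]-Q[\psi]\bigr|_l
\lesssim|\phi|_{l+2}|\psi|_{l+2}
\end{equation}
whenever $|\phi|_{l+2},|\psi|_{l+2}\le1$.  Indeed, with
$a=(\phi,\phi',\phi'')$ and $b=(\psi,\psi',\psi'')$, it is enough to
differentiate the identities
\begin{align*}
Q(a)&=\int_0^1(1-s)\,d^2Q(sa)(a,a)\,ds,\\
Q(a+b)-Q(a)-Q(b)&=\int_0^1\!\int_0^1d^2Q(s_1a+s_2b)(a,b)\,ds_1\,ds_2.
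\end{align*}

By \eqref{data}, Proposition \ref{local}, and Sobolev embedding, $u$
exists for $0\le t\le1$ and satisfies $|u|_{N-2}\lesssim\e$ there.
Fix $\eta\in C^\infty(\R)$ with $\eta(t)=1$ for $t\le1/2$ and
$\eta(t)=0$ for $t\ge3/4$.  For all $t\ge0$, define
\begin{align*}
v_1&=\eta u-S\bigl([\Box,\eta]u\bigr),\\
v_2&=S\bigl(Q[v_1]-\eta Q[u]\bigr),\\
v_3&=S\bigl(Q[v_1+v_2]-Q[v_1]-Q[v_2]\bigr),
\end{align*}
and put $v=v_1+v_2+v_3$.  For $t\le1/2$ we find, in turn, that
$v_1=u$, $v_2=0$, and $v_3=0$.  In particular, each of the three
forcing terms is admissible.  Since $\Box v_1=\eta Q[u]$, we have
$\Box v=Q[v_1+v_2]-Q[v_2]$.  The residual $H=Q[v]-\Box v$ is therefore
\begin{equation}\label{H}
H=\bigl(Q[v]-Q[v_1+v_2]-Q[v_3]\bigr)+Q[v_2]+Q[v_3].
\end{equation}

\medskip
\noindent{\bf\em Bounds for $v$ and $H$:}
Set
\[X=\tau^{-1}\sigma^{-1},\qquad Y=\tau^{-4/5}\sigma^{-1/5}.\]
We apply Proposition \ref{pointwise} once with each pair in
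\eqref{pq}.  The function $[\Box,\eta]u$ is supported in $\{t\le1\}$,
and its derivatives of order at most $N-3=k+2d+D+3$ are $O(\e)$.  The
pair $(2,1)$ thus gives
\[|v_1|_{k+2d}\lesssim\e X.\]
By \eqref{bilinear}, the forcing term for $v_2$ is then $O(\e^2X^2)$,
together with its derivatives of order at most $k+d+D+3$.  As
$X^2\le\tau^{-2}\sigma^{-6/5}$, the pair $(1,\frac45)$ gives
\[|v_2|_{k+d}\lesssim\e^2Y.\]
By \eqref{bilinear} again, the forcing term for $v_3$ is $O(\e^3XY)$,
together with its derivatives of order at most $k+D+3$.  As
$XY=\tau^{-9/5}\sigma^{-6/5}$, the pair $(\frac45,\frac45)$ gives
\[|v_3|_k\lesssim\e^3\tau^{-4/5}.\]

From now on, $t\le T_\e$.  Then
$\e\le\tau^{-1/2}\lesssim\sigma^{-1/5}$, so that we also have
$|v_3|_k\lesssim\e^2Y$.  Using \eqref{H}, \eqref{bilinear}, and
$\tau^{-4/5}X\le Y^2$, we conclude that
\[|v|_{m+2}\lesssim h:=\e X+\e^2Y,\qquad
|H|_m\lesssim|v_1|_k|v_3|_k+\bigl(|v_2|_k+|v_3|_k\bigr)^2
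\lesssim\e^4Y^2.\]
The integral $\int_0^{t+R}\sigma^{-s}\,dr$ is $O(\tau^{1-s})$ for
$0\le s<1$ and is $O(1)$ for $s>1$.  Hence
$\int_0^{t+R}Y^4r^2\,dr\lesssim\tau^{-16/5+2+1/5}=\tau^{-1}$, and so
\begin{equation}\label{Hbound}
\bigl\||H|_m\bigr\|_2\lesssim\e^4\tau^{-1/2}.
\end{equation}
In the same way, and by \eqref{time},
\begin{equation}\label{hbound}
h\lesssim\e\tau^{-1/2},\qquad
\int_0^{t+R}h^2\,r\,dr\lesssim\e^2\tau^{-1}+\e^4\lesssim\e^2\tau^{-1}.
\end{equation}

\medskip
\noindent{\bf\em Bound for the remainder:}
Suppose that $u$ is a smooth solution on $[0,T]$, where $T\le T_\e$.
Then $w=u-v$ is admissible, vanishes on $\bdy$, and solves
\[\Box w=Q[v+w]-Q[v]+H.\]
Put $M(t)=\||w'(t,\cd)|_m\|_2$.  We claim that, for small $c$ and
$\e$,
\begin{equation}\label{claim}
\sup_{[0,T]}M\le\e^3\quad\Longrightarrow\quad
\sup_{[0,T]}M\le\tfrac12\e^3.
\end{equation}

Assume the bound on the left.  By \eqref{sob} and Sobolev embedding,
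$|w|_{m-1}\lesssim\e^3$.  So \eqref{time} and \eqref{hbound} give
\begin{equation}\label{Lambda}
\Lambda:=|v|_{m+2}+|w|_{m-1}\lesssim\e\tau^{-1/2}.
\end{equation}
In particular, $\Lambda\le1$.  Let
$\gamma^{\alpha\beta}=B^{\alpha\beta}(u,u')$.  Then
$|\gamma|_1\lesssim|u|_2\le\Lambda$, so Lemma \ref{energy} is
available.

We next differentiate the equation.  We have
\begin{multline*}
Q[u]-Q[v]=\gamma^{\alpha\beta}\partial_\alpha\partial_\beta w
+\bigl(A(u,u')-A(v,v')\bigr)\\
+\bigl(B^{\alpha\beta}(u,u')-B^{\alpha\beta}(v,v')\bigr)
\partial_\alpha\partial_\beta v.
\end{multline*}
By Taylor's formula, this is a finite sum of products $b\,\phi\,\psi$,
where $b$ is a smooth function of $(v,v',w,w')$, $\phi$ is a component
of $(v,v',v'',w,w')$, and $\psi$ is a component of $(w,w',w'')$.  The
products which contain $w''$ add up to
$\gamma^{\alpha\beta}\partial_\alpha\partial_\beta w$.  Apply
$\partial^\mu$ with $|\mu|\le m$, and set aside the term
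$\gamma^{\alpha\beta}\partial_\alpha\partial_\beta\partial^\mu w$.
Each remaining term is a bounded function times a product of two or
more factors $\partial^\nu v$, $|\nu|\le m+2$, or $\partial^\nu w$,
$|\nu|\le m+1$, with at least one factor of the second kind.  The
orders of any two factors of the second kind sum to at most
$m+3<2m$, so at most one of them has order greater than $m-1$.  We
bound a factor $\partial^\nu w$ of highest order by $|w|_{m+1}$ and
each of the other factors by $\Lambda\le1$.  This yields
\begin{equation}\label{commute}
\sum_{|\mu|\le m}|\Box_\gamma\partial^\mu w|+|\Box w|_{m-1}
\lesssim\Lambda|w|_{m+1}+|H|_m.
\end{equation}
The bound for $|\Box w|_{m-1}$ holds because the term that was set
aside is itself $O(\Lambda|w|_{m+1})$ when $|\mu|\le m-1$.

Now $\Lambda|w|_{m+1}\lesssim\Lambda|w'|_m+h|w|+w^2$.  We use
\eqref{Lambda} for the first term, \eqref{trace} and \eqref{hbound}
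for the second, and \eqref{sob} for the third.  In view of
\eqref{time}, we get
\begin{equation}\label{key}
\bigl\|\Lambda|w|_{m+1}\bigr\|_2\lesssim\e\tau^{-1/2}M+\tau^{1/2}M^2
\lesssim\e^4\tau^{-1/2}.
\end{equation}
By \eqref{Hbound} and \eqref{key}, the left side of \eqref{commute} is
$O(\e^4\tau^{-1/2})$ in $L^2$.  By \eqref{Lambda}, we also have
$\|\gamma'\|_\infty M\lesssim\e^4\tau^{-1/2}$.  The functions
$\partial_t^jw$, $j\le m$, vanish on $\bdy$, so we may apply Lemma
\ref{energy} to them.  Together with Lemma \ref{elliptic}, this shows
that
\[M(t)\lesssim\int_0^t\e^4(1+s)^{-1/2}\,ds+\e^4\tau^{-1/2}
\lesssim\e^4\tau^{1/2}\le\sqrt{2c}\,\e^3.\]
The implicit constants do not depend on $c$, $\e$, or $T$.  Fixing $c$
sufficiently small proves \eqref{claim}.

\medskip
\noindent{\bf\em Continuation of the solution:}
Let $T_*$ be the supremum of those $T\le T_\e$ for which a smooth
solution exists on $[0,T]$ and satisfies $M\le\e^3$ there.  Since
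$w=0$ for $t\le1/2$, we have $T_*\ge1/2$.  For $t<T_*$, \eqref{sob},
\eqref{hbound}, and \eqref{time} give
\[\bigl\||u|_{m+1}\bigr\|_2\lesssim
\Bigl(\tau\int_0^{t+R}h^2\,r\,dr\Bigr)^{1/2}+\tau M\lesssim\e.\]
The Cauchy data of $u$ at time $T_*-1/2$ come from a smooth solution,
so they satisfy the compatibility conditions to infinite order.  For
small $\e$, Proposition \ref{local} with $n=m+1$ applies to these
data, and by uniqueness it extends $u$ smoothly to $[0,T_*+1/2]$.  By
continuity, $M\le\e^3$ on $[0,T_*]$, and \eqref{claim} improves this
to $M\le\e^3/2$.  If $T_*$ were less than $T_\e$, the bound
$M\le\e^3$ would therefore persist beyond $T_*$, contrary to the
definition of $T_*$.  Hence $T_*=T_\e$, and $u$ is smooth on
$[0,T_\e]\times\overline\Omega$.  This proves Theorem \ref{thm1}.
\qed

\end{document}
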